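\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\mf}{\mathfrak}
\begin{document}

\noindent
{\bf Jacobians for arbitrary products of Givens rotations, and the uniqueness of the Killip--Nenciu model}

\begin{quote}\small
Forrester and Rains computed the Jacobians from the parameters of a unitary or real orthogonal Hessenberg matrix to its spectral data. Such a matrix is a product of Givens rotations, one for each pair of adjacent coordinates. We compute the Jacobian for every product of such rotations, whatever the order and number of the factors. The result holds over the reals, the complex numbers and the quaternions, and more generally in the maximal compact subgroup of any connected real reductive matrix group. In logarithmic spectral coordinates the Jacobian depends only on the eigenvalues, and is the same for all products. We use it to classify the $\beta$-ensembles that arise from independent root rotations with the laws of Killip and Nenciu. For $\beta>2$ their model is, up to reordering and reversal, the only one, among all products in all compact simple groups.
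\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\F$ be $\mathbb R$, $\C$ or $\mathbb H$, of real dimension $d$. For $\alpha\in\F$ with $|\alpha|<1$, the Givens rotation $G_i(\alpha)$ is the $n\times n$ identity matrix with the block
\begin{equation}\label{giv}
\begin{bmatrix}\bar\alpha&-\rho\\ \rho&\alpha\end{bmatrix},\qquad \rho=\sqrt{1-|\alpha|^2},
\end{equation}
in rows and columns $i,i+1$. Each word $(i_1,\dots,i_l)$ gives a family of unitary matrices
\begin{equation}\label{U}
U=G_{i_1}(\alpha_1)\cdots G_{i_l}(\alpha_l)\,D,
\end{equation}
with $D$ diagonal and unitary. The word $(1,2,\dots,n-1)$ gives the Hessenberg matrices, and its rearrangements include the CMV matrices. Longer words give matrices with several subdiagonals, brickwork circuits of any depth, and the Hurwitz parametrization of the whole group.

The interest of (\ref{U}) for random matrix theory comes from Killip and Nenciu \cite{KN04}, who built on the tridiagonal models of Dumitriu and Edelman \cite{DE02}. Take $\F=\C$, let $D$ be uniform, and let the $\alpha_j$ be independent of $D$ and of each other, with probability density functions (p.d.f.'s)
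\begin{equation}\label{law}
\frac{s_j}{\pi}(1-|\alpha|^2)^{s_j-1},\qquad s_j>0 .
\end{equation}
For the Hessenberg word and $s_j=\beta(n-j)/2$, they showed that the eigenvalues $\lambda_j=e^{i\theta_j}$ have p.d.f.\ proportional to $\prod_{j<k}|\lambda_j-\lambda_k|^\beta$. They asked for a direct calculation of the underlying Jacobian, and Forrester and Rains \cite{FR06} supplied it. With $e^{i\phi}=\det D$, and $q_j$ the moduli of the first components of the normalized eigenvectors, it reads
\begin{equation}\label{FR}
\prod_{j=1}^{n-1}\frac{d^2\alpha_j}{1-|\alpha_j|^2}\,d\phi
=d\theta_1\cdots d\theta_n\,\frac{dq_1\cdots dq_{n-1}}{q_n\prod_{j=1}^nq_j}.
\end{equation}
They also computed the analogue for real orthogonal Hessenberg matrices.

Formula (\ref{FR}) has since been explained by Poisson geometry \cite{KN07,CS09}. Spectral coordinates for other arrangements in which each index occurs once are studied in \cite{GSV11}, and for Jacobi elements of semisimple Lie algebras they go back to Kostant \cite{Ko79}. For certain block matrices the law of the spectral data has been found by starting from an invariant ensemble \cite{KK17,RV26}. For general reduced words, the parameters $\alpha_j$ and their Liouville measure are studied in \cite{Lu99}, and the integrability of the spectral invariants in \cite{Re03}.

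Our main purpose is to compute the Jacobian for every word and every group. Let $X_i(c)$ be the identity matrix with an extra entry $c$ in position $(i+1,i)$. Generically, conjugation by an upper triangular matrix takes (\ref{U}), factor by factor, to
$$X_{i_1}(c_1)\cdots X_{i_l}(c_l)\,\Lambda,$$
where $\Lambda$ is the diagonal matrix of eigenvalues. For $\F=\C$ we show that
\begin{equation}\label{main}
\prod_{j=1}^l\frac{d^2\alpha_j}{1-|\alpha_j|^2}\;dD=d\Lambda\prod_{j=1}^l\frac{d^2c_j}{|c_j|^2},
\end{equation}
both sides being taken modulo conjugation by diagonal unitary matrices. For the Hessenberg word, $|c_j|$ is $q_{j+1}/q_j$ times a function of the eigenvalues, and (\ref{main}) becomes (\ref{FR}).

Section 2 proves the general formula (Theorem \ref{t1}). Section 3 makes it explicit for the three classical families and for root rotations in any compact Lie group, and recovers both Jacobians of \cite{FR06}. There we also write the Hessenberg eigenvalue p.d.f.\ as a single integral when the $s_j$ are in arithmetic progression, which includes identically distributed parameters.

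Since (\ref{main}) holds in every compact group, one might expect the model of Killip and Nenciu to extend as well. Section 4 shows that it does not (Theorem \ref{t2}). The classification covers all words if $\beta>2$, and all $\beta>0$ if no index is repeated. At $\beta=2$ models exist for every group. We leave open the case $\beta<2$ with repeated indices.

\section{Calculation of the Jacobian for an arbitrary word}

\subsection{Preliminaries}

Let $G$ be a connected real reductive group of matrices, closed under adjoints, with complexification $G_\C$. Let $K$ and $G_u$ be the unitary elements of $G$ and $G_\C$. We use the standard structure theory \cite{Kn02}, with Gothic letters for Lie algebras.

Let $P=MAN$ be a minimal parabolic subgroup, with $M=K\cap P$, and let $N^-$ be opposite to $N$. Each simple restricted root $i$ gives a parabolic subgroup $P_i\supset P$. Put
$$K_i=K\cap P_i,\qquad N_i^-=N^-\cap P_i .$$
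The flag manifold is $X=G/P=K/M$, and $P_i/P=K_i/M$ is a sphere. The elements of $K_i$ take the place of the Givens rotations. In the example $G=GL_n(\C)$, the group $P$ is upper triangular, $M$ is diagonal, $K_i$ has one $2\times2$ block, and $N_i^-=\{X_i(c)\}$.

Compact groups and their homogeneous spaces carry their invariant probability measures. Let $du$ and $dx$ be the invariant holomorphic volume forms on $N^-_\C$ and $N^-_{i,\C}$. We scale them so that, on the real tangent spaces $\mf n^-\cong\mf g/\mf p$ and $\mf n_i^-\cong\mf p_i/\mf p$, their moduli are the probability densities of $K/M$ and $K_i/M$.

Let $\mf u_i$ be the Lie algebra of the unipotent radical of $P_i$. For $g\in P_{i,\C}$, the map $\Ad g$ induces a linear map $(\mf n/\mf u_i)_\C\to(\mf p_i/\mf p)_\C$ between spaces of equal dimension. Fix bases, and let $R_i(g)$ be the square root of the modulus of its determinant. In the matrix examples this gives $\rho^d$ on $G_i(\alpha)$ and $|c|^d$ on $X_i(c)$. For $b\in P_\C$ put
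$$\chi(b)=\big|\det \Ad b|_{(\mf g/\mf p)_\C}\big|,\qquad
\chi_i(b)=\big|\det \Ad b|_{(\mf p_i/\mf p)_\C}\big|.$$

Let $T$ be a maximal torus of $K$, chosen inside $M$ when possible. Call an element regular if its centralizer in $\mf g$ is a Cartan subalgebra. Almost every $t\in T$ is regular. The Levi factor of $P_\C$, namely the centralizer of $A$, contains a maximal torus of $G_u$. So we can fix $\kappa\in G_u$ which conjugates $T$ into this Levi factor, taking $\kappa=1$ if $T\subset M$. Write $\Lambda=\kappa t\kappa^{-1}$, and define
\begin{equation}\label{J}
J_1(t)=\big|\det(1-\Ad t)|_{\mf k/\mf t}\big|,\quad
J_2(t)=\big|\det(1-\Ad \Lambda)|_{\mf n^-_\C}\big|,\quad J=J_1/J_2 .
\end{equation}

Now fix a word, and let $U=g_1\cdots g_l$ with $g_j\in K_{i_j}$. A diagonalization of $U$ is a pair $(V,t)\in K\times T$ with $t$ regular and $U=VtV^{-1}$. Put
$$Q_j=\kappa V^{-1}g_1\cdots g_j\qquad(j=0,\dots,l),$$
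so that $Q_l=\Lambda Q_0$. In the matrix examples, the rows of $Q_j$ are the left eigenvectors of the shifted product $g_{j+1}\cdots g_lg_1\cdots g_j$. We call the diagonalization admissible if there are Gauss factorizations
$$Q_j=u_jb_j,\qquad u_j\in N^-_\C,\quad b_j\in P_\C .$$
This property is unchanged by $V\mapsto V\tau$, $\tau\in T$. The spectral coordinates are $t$ and
\begin{equation}\label{x}
x_j:=u_{j-1}^{-1}u_j=b_{j-1}g_jb_j^{-1}\in N^-_{i_j,\C}\qquad(j=1,\dots,l).
\end{equation}
From $Q_l=\Lambda Q_0$ we have $u_l=\Lambda u_0\Lambda^{-1}$ and $b_l=\Lambda b_0$, and so
\begin{equation}\label{lang}
x_1\cdots x_l=u_0^{-1}\Lambda u_0\Lambda^{-1}.
\end{equation}
Let $Y(t)$ be the set of all $x=(x_1,\dots,x_l)$ that occur with a given $t$. The $x_j$ are factorization parameters of the kind introduced by Lusztig \cite{L94}. For tridiagonal matrices the corresponding variables are the bidiagonal coordinates of \cite{LST08}.

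\begin{prop}\label{p1}
{\rm(a)} For regular $t$, the map $u\mapsto u^{-1}\Lambda u\Lambda^{-1}$ is a polynomial automorphism of $N^-_\C$, whose complex Jacobian has modulus $J_2(t)$.

{\rm(b)} The pair $(t,x)$ determines $(g,V)$ up to the substitutions $g_j\mapsto m_{j-1}^{-1}g_jm_j$, $V\mapsto m_0^{-1}V$, where $m_j\in M$ and $m_l=m_0$. If $T\subset M$ then $Y(t)=\prod_jN^-_{i_j}$.

{\rm(c)} We have
\begin{gather}
R_{i_j}(x_j)^2=\chi_{i_j}(b_{j-1})\,\chi_{i_j}(b_j)\,R_{i_j}(g_j)^2,\label{R1}\\
\prod_{j=1}^lR_{i_j}(x_j)=\prod_{j=1}^l\chi_{i_j}(b_j)R_{i_j}(g_j).\label{R2}
\end{gather}
\end{prop}

\noindent Proof.\quad In exponential coordinates graded by height, the map in (a) is block triangular with diagonal blocks $\Ad\Lambda-1$. This proves (a).

By (a) and (\ref{lang}), the pair $(t,x)$ determines $u_0$, then every $u_j$, and so every flag $V^{-1}g_1\cdots g_jM$. This is the first assertion of (b). If $T\subset M$, any real $x$ gives real $u_j$. Choose $Q_j\in K\cap u_jP$ with $Q_l=tQ_0$, and put $g_j=Q_{j-1}^{-1}Q_j$ and $V=Q_0^{-1}$. This shows that $x\in Y(t)$.

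An invariant bilinear form on $\mf g$ makes $\mf n/\mf u_i$ the dual $P$-module of $\mf p_i/\mf p$. Thus (\ref{R1}) follows from (\ref{x}).

For (\ref{R2}), note that $\chi/\chi_i$ extends to a character of $P_{i,\C}$, the modulus of the determinant on $(\mf g/\mf p_i)_\C$. For $i=i_j$ it equals 1 on $g_j$, which lies in a compact subgroup, and on $x_j$, which is unipotent. Hence
$$\frac{\chi_{i_j}(b_j)}{\chi_{i_j}(b_{j-1})}=\frac{\chi(b_j)}{\chi(b_{j-1})}.$$
The product over $j$ telescopes to $\chi(\Lambda)=1$. Together with (\ref{R1}) this gives (\ref{R2}).\hfill$\square$

\medskip
Call $(y_0,\dots,y_l)\in X^{l+1}$ a gallery if $y_{j-1}$ and $y_j$ have the same image in $G/P_{i_j}$ for each $j$. A diagonalization gives the gallery $y_j=V^{-1}g_1\cdots g_jM$, which satisfies $y_l=ty_0$. Varieties of such galleries appear in \cite{L85}. We use them to see that admissibility excludes only a null set.

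\begin{prop}\label{p2}
Suppose that every index occurs in the word. Then, for almost every $g$ with $U$ regular, all diagonalizations are admissible.
\end{prop}

\noindent Proof.\quad For $\Lambda\in G_\C$, let $Z(\Lambda)$ be the projective variety of galleries in $G_\C/P_\C$ with $y_l=\Lambda y_0$. The pairs $(\Lambda,y)$ with $y\in Z(\Lambda)$ form a bundle over all galleries with fibre $P_\C$, and hence a smooth irreducible variety.

Its projection to $G_\C$ is a submersion over the regular semisimple elements. Indeed, we may vary $\Lambda$ by conjugation, and by multiplication with the stabilizer of $y_0$. A vector orthogonal to all these directions commutes with $\Lambda$ and is nilpotent, so it vanishes. Thus $Z(\Lambda)$ is smooth, and monodromy permutes its components transitively.

Each fixed point of $\Lambda$ gives a constant gallery. Suppose two fixed points lie in the same fibre over $G_\C/P_{i,\C}$. For $z$ in that fibre, take the gallery which stays at $z$ until a chosen occurrence of $i$, then moves to $\Lambda z$ and stays there. This connected family joins the two constant galleries. The Weyl groups of the $P_{i,\C}$ generate that of $G_\C$, so all constant galleries lie in one component. Monodromy preserves this component, and therefore $Z(\Lambda)$ is irreducible.

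The admissible galleries form a non-empty Zariski open subset of $Z(\Lambda)$. Its complement thus meets the manifold of real galleries, translated by $\kappa$, in a null set. Integrating over $t$ gives the result.\hfill$\square$

\subsection{The Jacobian}

A regular $U$ has finitely many diagonalizations modulo $V\mapsto V\tau$, one for each element of the Weyl group of $K$. The sum below runs over those that are admissible. It accounts for the orderings of the eigenvalues, while the integral over $\tau$ accounts for the phases of the eigenvectors.

\begin{thm}\label{t1}
For every $G$, every word, and every measurable $F\ge0$,
\begin{multline}\label{T1}
\int\sum_{(VT,t)}\int_TF\big(t,x(g,V\tau)\big)\,d\tau\prod_{j=1}^l\frac{dg_j}{R_{i_j}(g_j)}\\
=\int_TJ(t)\int_{Y(t)}F(t,x)\,\frac{|dx_1\wedge\dots\wedge dx_l|}{\prod_{j}R_{i_j}(x_j)}\,dt .
\end{multline}
Here $Y(t)$ is a totally real submanifold of $\prod_jN^-_{i_j,\C}$ of half the real dimension. The Jacobian $J$ is given by (\ref{J}) and does not depend on the word.
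\end{thm}

\noindent Proof.\quad For arbitrary $(g,V)$ put $k_j=V^{-1}g_1\cdots g_j$ and $y_j=k_jM$. The image of $dV\,dg$ on galleries is $dy_0\,d\sigma_1\cdots d\sigma_l$, where $d\sigma_j$ is the uniform measure on the sphere in which $y_j$ moves when $y_{j-1}$ is fixed.

Let $f(t,y)$ be continuous, with compact support in the open set where $t$ is regular and each $\kappa k_j$ has a Gauss factorization. We evaluate in two ways the integral
$$I=\int f(t,y)\,J_1(t)\,\delta_K(U^{-1}VtV^{-1})\,dV\,dg\,dt .$$
The argument of the delta function is a submersion, so $I$ is well defined.

First fix $g$. By Weyl's integration formula, $(VT,t)\mapsto VtV^{-1}$ has Jacobian $J_1(t)$. Therefore
\begin{equation}\label{I1}
I=\int\sum_{(VT,t)}\int_Tf\big(t,y(g,V\tau)\big)\,d\tau\,dg .
\end{equation}

Next fix $t$. The argument of $\delta_K$ is $k_l^{-1}tk_0$. Replacing $g_l$ by $g_lm$, with $m\in M$, changes neither $f$ nor $dg$. Averaging over $m$ gives
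\begin{equation}\label{I2}
I=\int_TJ_1(t)\int f(t,y)\,\delta_X(y_l,ty_0)\,dy_0\,d\sigma_1\cdots d\sigma_l\,dt .
\end{equation}

The map $y\mapsto\kappa y$ embeds $X$ in $G_\C/P_\C$, and makes each tangent space of $X$ a real form of the complex tangent space. The same is true of the manifold of galleries. Real Jacobians can therefore be computed as moduli of complex Jacobians, in the holomorphic coordinates $u_0,x_1,\dots,x_l$.

If $\kappa k=ub$ and $k$ moves with velocity $k\xi$, then $u^{-1}du=\Ad(b)\xi$ modulo $\mf p_\C$. Apply this to $y_0$, and then to each $y_j$ with $y_{j-1}$ fixed. We obtain
\begin{equation}\label{vol}
dy_0\,d\sigma_1\cdots d\sigma_l=\frac{|du_0\wedge dx_1\wedge\dots\wedge dx_l|}{\chi(b_0)\prod_j\chi_{i_j}(b_j)} .
\end{equation}
The constraint $y_l=ty_0$ says that
$$z:=u_l^{-1}\Lambda u_0\Lambda^{-1}=(x_1\cdots x_l)^{-1}u_0^{-1}\Lambda u_0\Lambda^{-1}$$
is the identity. Where it holds, the differential of $z$ is $\Ad b_l$ applied to the tangent vector $t\,dy_0-dy_l$. So expressing $\delta_X$ in terms of $z$ introduces the factor $\chi(b_l)$. This equals $\chi(b_0)$, and cancels the same factor in (\ref{vol}).

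By Proposition \ref{p1}(a) we may use $z$ as a coordinate in place of $u_0$, with Jacobian $J_2(t)$. Hence the constraint is transversal, $Y(t)$ is a submanifold as stated, and (\ref{I2}) becomes
\begin{equation}\label{I3}
I=\int_T\frac{J_1(t)}{J_2(t)}\int_{Y(t)}f\,\frac{|dx_1\wedge\dots\wedge dx_l|}{\prod_j\chi_{i_j}(b_j)}\,dt .
\end{equation}

The equality of (\ref{I1}) and (\ref{I3}) is an equality of measures, so it extends to measurable $f\ge0$. Each $R_{i_j}(g_j)$ depends only on the gallery. Take $f=F/\prod_jR_{i_j}(g_j)$ and apply (\ref{R2}).\hfill$\square$

\medskip
The step from (\ref{I2}) to (\ref{I3}) is modelled on the fixed point calculation of induced characters \cite{AB68}. The functions $1/R_i$ are the singular kernels of Knapp and Stein \cite{KS71}.

\section{Explicit forms of the Jacobian}

\subsection{Givens rotations and root rotations}\label{s31}

Take $G=SL_n(\mathbb R)$, $GL_n(\C)$ or $GL_n(\mathbb H)$, and write $x_j=X_{i_j}(c_j)$. In the real case $\kappa$ diagonalizes the plane rotations in $T$, and the $c_j$ are complex.

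As a fourth case, let $K$ be any compact connected Lie group, and let $G$ be its complexification regarded as a real group. Then $M=T$ and $P$ is a Borel subgroup. We put $d=2$, and define $G_i(\alpha)$ and $X_i(c)$ as the images of the $2\times2$ blocks under the homomorphism $SL_2(\C)\to G$ of the $i$th simple root. We call these $G_i(\alpha)$ root rotations.

\begin{cor}\label{c1}
In these four cases, for every product (\ref{U}) with $D\in M$,
\begin{equation}\label{C1}
\int\sum_{(VT,t)}\int_TF\,d\tau\prod_{j=1}^l\frac{d\alpha_j}{1-|\alpha_j|^2}\,dD
=\int_TJ(t)\int_{Y(t)}F\,\frac{|dc_1\wedge\dots\wedge dc_l|}{\prod_j|c_j|^d}\,dt .
\end{equation}
Here $d\alpha_j$ is Lebesgue measure, as is $|dc_1\wedge\dots\wedge dc_l|$ in the first two rows of the following table. In the last two rows, $\lambda_k$ runs over one eigenvalue from each conjugate pair.
\begin{center}
\begin{tabular}{l|l|l}
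$K$&$J(t)$&$Y(t)$\\\hline
$U(n)$, or any $K$ with root rotations&$1$&$\C^l$\\
$Sp(n)$ with $\F=\mathbb H$&$\prod_k|\lambda_k-\bar\lambda_k|^2$&$\mathbb H^l$\\
$SO(n)$ with $\F=\mathbb R$&$\prod_k|\lambda_k-\bar\lambda_k|^{-1}$&a real $l$-fold in $\C^l$
\end{tabular}
\end{center}
If every index occurs, then for almost all parameters $U$ is regular and all its diagonalizations are admissible.
\end{cor}

\noindent Proof.\quad Almost every element of $K_i$ is uniquely $G_i(\alpha)m$ with $m\in M$. The factors $m$ can be moved to the right in turn without changing the Haar measures.

The uniform measure on the projective line over $\F$ is $C_d(1+|c|^2)^{-d}dc$ in an affine coordinate, for a constant $C_d$. Thus $dx=C_d\,dc$. The first column of (\ref{giv}) has coordinate $\bar\alpha/\rho$, whose Jacobian with respect to $\alpha$ is $\rho^{-d-2}$. So the Haar measure of $K_i$ is $C_d\rho^{d-2}d\alpha\,dm$.

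The linear map that defines $R_i$ is $\xi\mapsto-\rho\xi\rho$ for $G_i(\alpha)$, and $\xi\mapsto-c\xi c$ for $X_i(c)$. Hence $R_i$ equals $\rho^d$ and $|c|^d$ respectively, and (\ref{T1}) becomes (\ref{C1}).

If $T\subset M$, then $\mf k/\mf m\cong\mf n^-$ as $T$-modules. So $J=|\det(1-\Ad t)|_{\mf m/\mf t}|$, which gives the first two rows. For $SO(n)$, $J_2$ is the product of the distances between all pairs of eigenvalues, and $J_1$ is the same product with the conjugate pairs omitted.

Non-regularity is an analytic condition, so it suffices to find one regular $U$ for each component of $\prod_jK_{i_j}$. In the first two rows this space is connected and we can take $U\in T$. For $SO(n)$, let all the rotations be diagonal except one for each index. By cyclic shifts, $U$ is then conjugate to a Hessenberg matrix with non-zero subdiagonal, and so has simple spectrum. Proposition \ref{p2} gives the rest.\hfill$\square$

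\subsection{Hessenberg matrices}

Take the word $(1,\dots,n-1)$ with $\F=\C$ or $\mathbb R$. Conjugation by $M$ reduces $D$ to ${\rm diag}(1,\dots,1,\det D)$. It multiplies the $\alpha_j$ by phases depending only on $D$, and so preserves their measure. Up to signs, the resulting parameters are those of \cite{FR06}.

Let $v$ be the first column of $Q_0$. Since $Q_0U=\Lambda Q_0$, the first $j$ columns of $Q_0$ have the same span as $v,\Lambda v,\dots,\Lambda^{j-1}v$. So column $j$ of $u_0$ is proportional to $\prod_{m<j}(\Lambda-\lambda_m)v$. The subdiagonal of (\ref{lang}) now gives
$$c_j=\frac{v_{j+1}}{v_j}\Big(\frac{\lambda_{j+1}}{\lambda_j}-1\Big)\prod_{m<j}\frac{\lambda_{j+1}-\lambda_m}{\lambda_j-\lambda_m}.$$
At fixed eigenvalues, therefore, $d\log c_j=d\log(v_{j+1}/v_j)$. Also, on the sphere $\sum q_j^2=1$,
\begin{equation}\label{dq}
\Big|\bigwedge_{j<n}d\log\frac{q_{j+1}}{q_j}\Big|=\frac{dq_1\cdots dq_{n-1}}{q_n\prod_{j=1}^nq_j}.
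\end{equation}
For $\F=\C$ the phases of the $c_j$ contribute $(2\pi)^{n-1}$, while $dt=d\theta/(2\pi)^n$ and $dD$ reduces to $d\phi/2\pi$. Thus (\ref{C1}) is exactly (\ref{FR}).

For $\F=\mathbb R$ and $n=2m$, the entries of $v$ are $q_ke^{\pm i\psi_k}/\sqrt2$ $(k=1,\dots,m)$, and $v$ matters only up to sign. The density $|\bigwedge d\log c_j|$ is $2^md\psi$ times (\ref{dq}) in $m$ variables, and $\psi$ ranges over a set of volume $(2\pi)^m/2$. The Weyl group has order $2^{m-1}m!$, while $T$ contains $2^mm!$ copies of the region $0<\theta_1<\dots<\theta_m<\pi$. On this region we obtain
$$\prod_{j=1}^{2m-1}\frac{d\alpha_j}{1-\alpha_j^2}
=\frac{2^m\,d\theta_1\cdots d\theta_m}{\prod_{k=1}^m|\lambda_k-\bar\lambda_k|}\;\frac{dq_1\cdots dq_{m-1}}{q_m\prod_{k=1}^mq_k}.$$
This is the second Jacobian of \cite[Theorem 2]{FR06}, where the product over eigenvalues is written in terms of the $\alpha_j$ by means of \cite[Proposition 4]{FR06}.

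For this word the eigenvector variables can be integrated out for more exponents than those of \cite{KN04}.

\begin{prop}
Let $\F=\C$, and let $s_j=s_n+\nu(n-j)$ be positive for $j=0,\dots,n$. Let $\alpha_1,\dots,\alpha_{n-1}$ have the laws (\ref{law}), and let $D$ be uniform, all independent. With $\Phi(z)=\prod_k(z-\lambda_k)$ and ${\sf K}_\nu$ the modified Bessel function, the unordered eigenvalue angles have p.d.f.
$$\frac{2\,s_1\cdots s_{n-1}}{\pi^n\,n!\,\Gamma(s_0)\Gamma(s_n)}\int_0^\infty x^{s_0+s_n-1}\prod_{k=1}^n{\sf K}_\nu\Big(\frac{2x}{|\Phi'(\lambda_k)|}\Big)dx .$$
\end{prop}

\noindent Proof.\quad Put $\mu_k=q_k^2$ and $a_k=1/|\Phi'(\lambda_k)|$. By (\ref{FR}), the p.d.f.\ is $s_1\cdots s_{n-1}/((2\pi)^nn!)$ times the integral of $\prod_j\rho_j^{2s_j}/\prod_k\mu_k$ over the simplex.

The $(n,1)$ entry of $(z-U)^{-1}$ has modulus $\prod_j\rho_j/|\Phi(z)|$. Taking residues shows that the last components of the eigenvectors have moduli $a_k\prod_j\rho_j/q_k$. Their squares sum to 1, so $\prod_j\rho_j^{-2}=\sum_ka_k^2/\mu_k$. Also $\prod_j\rho_j^{2(n-j)}=\prod_k(\mu_k/a_k)$ by \cite[Proposition 2]{FR06}. Hence
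$$\prod_j\rho_j^{2s_j}=\prod_k(\mu_k/a_k)^\nu\,\frac{2}{\Gamma(s_n)}\int_0^\infty x^{2s_n-1}e^{-x^2\sum_ka_k^2/\mu_k}dx .$$
This is homogeneous of degree $s_0$ in $\mu$. We may therefore integrate over $\mathbb R_+^n$ in place of the simplex, on inserting $e^{-\sum\mu_k}/\Gamma(s_0)$. The integrals over the $\mu_k$ then separate, and
$\int_0^\infty\mu^{\nu-1}e^{-\mu-y^2/\mu}d\mu=2y^\nu{\sf K}_\nu(2y)$ gives the result.\hfill$\square$

\section{Which products give a $\beta$-ensemble}

Let $K$ be compact, simple and simply connected, of rank $r$, with Weyl group $W$. Let $U$ be a product (\ref{U}) of root rotations, with $D$ uniform and the $\alpha_j$ having the laws (\ref{law}), all independent. Write $p(t)$ for the $W$-invariant eigenvalue p.d.f.\ of $U$ on $T$. For a root $\gamma$ put $\epsilon_\gamma=|1-t^\gamma|$, and let $\Delta(t)=\prod_{\gamma>0}\epsilon_\gamma$. The $\beta$-ensemble of $K$ has p.d.f.\ proportional to $\Delta^\beta$.

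Call the word a Coxeter word if each index occurs exactly once. For such a word we label $\alpha_i$, $c_i$ and $s_i$ by their index, and write $c^\gamma=\prod c_i^{k_i}$ when $\gamma=\sum k_i\gamma_i$ in terms of the simple roots $\gamma_i$. The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants, and bounds on $p$ are meant almost everywhere.

\subsection{The eigenvalue p.d.f.\ near a degenerate spectrum}

Let $\mathcal C\subset N^-$ be compact and invariant under conjugation by $T$. With the $u_j$ determined from $(t,c)$ by (\ref{x}) and (\ref{lang}), put
$$I_{\mathcal C}(t)=\int_{u_0,\dots,u_l\in\mathcal C}\ \prod_{j=1}^l|c_j|^{2s_j-2}d^2c_j .$$

\begin{lemma}\label{l1}
For every word and every $\mathcal C$, we have $p(t)\gtrsim I_{\mathcal C}(t)$. For a Coxeter word and large enough $\mathcal C$, we also have $p(t)\lesssim\sum_{w\in W}I_{\mathcal C}(wt)$.
\end{lemma}

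\noindent Proof.\quad If all the $u_j$ lie in $\mathcal C$, then the $b_j=u_j^{-1}Q_j$ lie in a compact set, so $\rho_j\asymp|c_j|$ by (\ref{R1}). By Corollary \ref{c1}, the diagonalizations with this property contribute a density comparable to $I_{\mathcal C}(t)$. This proves the lower bound.

For the upper bound it suffices to show that each regular $U$ has such a diagonalization. The Weyl group translates of the open cell $N^-P/P$ cover the compact space $X$. So some diagonalization has $u_0$ in a fixed compact set.

An element $Q$ has a Gauss factorization exactly when all its principal minors $\langle e_i,Qe_i\rangle$ are non-zero, where $e_i$ is a highest weight vector of the $i$th fundamental representation. Along $Q_0,\dots,Q_l=tQ_0$, the modulus of the $i$th minor can change only at the one occurrence of $i$. It is the same at both ends, so it is constant. The diagonalization is therefore admissible. The $c_i$ are the simple root coordinates of (\ref{lang}), so they are bounded, and hence so are all the $u_j$.\hfill$\square$

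\medskip
To use this we need to know when $u_0$ stays bounded as $t$ degenerates.

\begin{lemma}\label{l2}
Let $t_0\in T$, and let $\Psi$ be the set of positive roots with $t_0^\gamma=1$. There are polynomials $z_\gamma(c)$, $\gamma\in\Psi$, with coefficients continuous in $t$ near $t_0$, which have the following properties for bounded $c$ and regular $t$ near $t_0$.

{\rm(a)} If no sum of two roots of $\Psi$ is a root, then $u_0$ stays bounded if and only if $|z_\gamma|\lesssim\epsilon_\gamma$ for all $\gamma\in\Psi$.

{\rm(b)} If $\Psi$ has type $A_2$, and $\epsilon_\gamma\asymp\eta$ and $|z_\gamma|\lesssim\eta$ for its three roots, then $u_0$ stays bounded.

{\rm(c)} If $\gamma_i\in\Psi$, then $z_{\gamma_i}=\sum_{j:\,i_j=i}c_j$.

{\rm(d)} For a Coxeter word, $z_\gamma=h_\gamma(t)c^\gamma$. If moreover $\Psi=\{\gamma\}$, then $h_\gamma(t_0)\ne0$.
\end{lemma}

\noindent Proof.\quad Let $f_\gamma$ span the root space of $-\gamma$. We solve
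\begin{equation}\label{nf}
x_1\cdots x_l\,t=v^{-1}zt\,v,\qquad \log v=\sum_{\gamma>0,\ \gamma\notin\Psi}v_\gamma f_\gamma,\quad\log z=\sum_{\gamma\in\Psi}z_\gamma f_\gamma
\end{equation}
by induction on height. The new unknown at the root $\gamma$ has coefficient $t^{-\gamma}-1$ if $\gamma\notin\Psi$, and coefficient 1 otherwise. So there is a unique solution, polynomial in $c$ and continuous in $t$ near $t_0$. Height one gives (c). By uniqueness the solution commutes with conjugation by $T$, so $z_\gamma$ is homogeneous of weight $\gamma$. This is the first part of (d).

By (\ref{lang}) we have $u_0=e^\xi v$, where $\xi$ lies in the span of the $f_\gamma$, $\gamma\in\Psi$, and solves $e^{-\xi}te^\xi t^{-1}=z$. Since $v$ is bounded, only $\xi$ matters. Put $\xi'=(\Ad t-1)\xi$. In case (a) the equation is $\xi'=\log z$. In case (b) it is $\xi'-\frac12[\xi,\xi']=\log z$, which we solve first for the two simple roots of $\Psi$ and then for their sum. This proves (a) and (b).

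Finally, suppose that $\Psi=\{\gamma\}$ and $h_\gamma(t_0)=0$. Take all $c_i=1$. Then (\ref{nf}) makes $x_1\cdots x_rt_0$ conjugate to $t_0$, whose centralizer in $G$ has complex dimension $r+2$. But this product lies in the Bruhat cell of a Coxeter element, and by Steinberg \cite[8.8]{St65} every element of such a cell has a centralizer of dimension $r$. This contradiction completes (d).\hfill$\square$

\subsection{The classification}

\begin{thm}\label{t2}
Suppose that $\beta>2$, or that $\beta>0$ and no index is repeated. Then $p$ is proportional to $\Delta^\beta$ if and only if $K=SU(n)$, the word is a Coxeter word, and either $s_i=\beta(n-i)/2$ for all $i$ or $s_i=\beta i/2$ for all $i$. If $K$ is not of type $A$, even $p\asymp\Delta^\beta$ is impossible.
\end{thm}

\noindent Proof.\quad Assume $p\asymp\Delta^\beta$. Let $\tilde\gamma=\sum m_i\gamma_i$ be the highest root, and let $\sum n_i\gamma_i$ be the highest short root. When there is one root length, all roots count as short. Thus $n_i\le m_i$. Any proper subset of $\{-\tilde\gamma,\gamma_1,\dots,\gamma_r\}$ is a basis for the roots that are trivial on some $t_0$, as one sees by taking $t_0$ in the corresponding face of the fundamental alcove. This provides all the sets $\Psi$ used below.

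\smallskip
{\it The word is a Coxeter word.} Take $\Psi=\{\gamma_i\}$ and $\epsilon=\epsilon_{\gamma_i}\to0$, so that $p\asymp\epsilon^\beta$. If $i$ does not occur, then $z_{\gamma_i}=0$, and Lemmas \ref{l1} and \ref{l2} give $p\gtrsim1$. This is false.

If $i$ occurs at least twice, consider the $c$ with $1\le|c_j|\le3l$ for all $j$ and $|\sum_{i_j=i}c_j|\le\epsilon$. They have volume $\gtrsim\epsilon^2$, and $u_0$ is bounded on them. Hence $p\gtrsim\epsilon^2$, which forces $\beta\le2$. This is excluded by the hypothesis.

\smallskip
{\it The group has type $A$.} Suppose not, so that $r\ge2$. Fix $i$, and consider the region $\eta\le|c_i|\le2\eta$, $1\le|c_j|\le2$ $(j\ne i)$, as $\eta\to0$. Whenever $u_0$ is bounded on it, Lemma \ref{l1} gives $\Delta^\beta\gtrsim\eta^{2s_i}$. By Lemma \ref{l2} this happens in three situations.
\begin{enumerate}
\item Take $\Psi=\{\tilde\gamma\}$ and $\epsilon_{\tilde\gamma}\asymp\eta^{m_i}$. This gives $2s_i\ge\beta m_i$.
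\item If $\gamma_i$ is orthogonal to $\tilde\gamma$, take $\Psi=\{\gamma_i,\tilde\gamma\}$, with $\epsilon_{\gamma_i}\asymp\eta$ and $\epsilon_{\tilde\gamma}\asymp\eta^{m_i}$. This gives $2s_i\ge\beta(m_i+1)$.
\item If $\gamma_i$ is not orthogonal to $\tilde\gamma$ and the type is not $C_r$ (we count $B_2$ as $C_2$), then $\gamma_i$ has the same length as $\tilde\gamma$, and $m_i=2$. Take $\Psi=\{\gamma_i,\tilde\gamma-\gamma_i,\tilde\gamma\}$, with all three $\epsilon_\gamma\asymp\eta$. Each of these roots involves $\gamma_i$, so $|z_\gamma|\lesssim\eta$. This gives $2s_i\ge3\beta=\beta(m_i+1)$.
\end{enumerate}
The only index not covered by 2 or 3 is the short end node of $C_r$. There $m_i=2$ and $n_i=1$, so 1 suffices. In every case $2s_i>\beta n_i$. Choose $\beta'>\beta$ with $2s_i>\beta'n_i$ for all $i$.

Now let $\Psi$ consist of one short root $\gamma$, and let $\epsilon=\epsilon_\gamma\to0$. For each $w$, the point $wt_0$ has exactly one trivial positive root $\gamma'$. It is short, so its coefficients are at most $n_i$. By Lemma \ref{l2}(a) and (d), on the domain of $I_{\mathcal C}(wt)$ we have
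$$\prod_i|c_i|^{n_i}\lesssim|c^{\gamma'}|\lesssim\epsilon .$$
The upper bound in Lemma \ref{l1} then gives
$$p(t)\lesssim\epsilon^{\beta'}\int_{|c_i|\lesssim1}\prod_i|c_i|^{2s_i-\beta'n_i-2}d^2c_i\lesssim\epsilon^{\beta'}.$$
This contradicts $p\asymp\epsilon^\beta$.

\smallskip
{\it The exponents.} Let $K=SU(n)$. Multiplying $U$ by an independent uniform scalar gives the equivalent problem in $U(n)$.

Since each index occurs once, the principal minor of $U$ on a set $E$ is $\prod_{k\in E}D_{kk}$ times one factor for each $i$. The factor is $\bar\alpha_i$ if $E\cap\{i,i+1\}=\{i\}$, it is $\alpha_i$ if $E\cap\{i,i+1\}=\{i+1\}$, and otherwise it is 1. So the characteristic polynomial does not depend on the order of the rotations. The theorem of \cite{KN04} quoted after (\ref{law}), together with reversal of the basis, now shows that both stated choices give the $\beta$-ensemble.

Conversely, let $\mu$ be a partition of $n$, and let $e_k(U)$ be the sum of the principal minors of size $k$. Averaging over $D$ first gives
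$$\Big\langle\,\overline{\det U}\prod_ae_{\mu_a}(U)\Big\rangle=\sum_{(E_a)}\ \prod_{i}\frac1{1+s_i}.$$
The sum is over ordered set partitions of $\{1,\dots,n\}$ with $|E_a|=\mu_a$, and the product is over those $i$ for which $i$ and $i+1$ lie in different blocks.

Cut $\{1,\dots,n\}$ between $i$ and $i+1$ with probability $1/(1+s_i)$, independently for each $i$, and let $\pi$ be the partition formed by the lengths of the pieces. The last sum is the coefficient of $\xi^\mu$ in the mean of the power sum $\prod_a\sum_k\xi_k^{\pi_a}$. Power sums are linearly independent, so the eigenvalue law determines the law of $\pi$.

A set of cuts has probability proportional to the product of the $s_i$ at the uncut places. Compare the probabilities of $(1^n)$, $(2,1^{n-2})$, $(3,1^{n-3})$, $(n)$ and the partitions with two parts. With $\sigma_i=2s_i/\beta$, we find that
$$\sum_i\sigma_i,\qquad\prod_i\sigma_i,\qquad\frac1{\sigma_i}+\frac1{\sigma_{n-i}},\qquad\sum_i\sigma_i\sigma_{i+1}$$
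take the same values as they do for $\sigma_i=i$. The third gives
$$\frac{\sigma_i+\sigma_{n-i}}{n}=\frac{\sigma_i\sigma_{n-i}}{i(n-i)}\qquad(i=1,\dots,n-1).$$
By the first two, these numbers have arithmetic and geometric mean 1, so they all equal 1. Thus $\{\sigma_i,\sigma_{n-i}\}=\{i,n-i\}$.

Put $d_i=\sigma_i-n/2$, so that $d_i=\pm(i-n/2)$ and $d_{n-i}=-d_i$. Then $d_id_{i+1}\le(i-n/2)(i+1-n/2)$ for each $i$, and the fourth quantity forces equality throughout. So the sign is the same for all $i<n/2$, and $\sigma_i$ is identically $i$ or identically $n-i$.\hfill$\square$

\medskip
The hypothesis $\beta>2$ cannot be relaxed to $\beta\ge2$. For every $K$, a reduced word for the longest element of $W$, with suitable exponents, gives the Haar measure \cite{Lu99}. Note too that Theorem \ref{t2} concerns root rotations. The Jacobi $\beta$-ensembles of \cite{KN04} come instead from real Givens rotations, in the last row of the table in Section \ref{s31}.

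\end{document}
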